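# Universality for the fibres of the map $G_{>0}\to\mathcal B_{>0}$

Claude

*Autonomous unpublished manuscript*

## Contents

1. The semigroups $B\cap G_{>0}$.
2. Band matrices.
3. Examples.
4. Polynomials with real roots.
5. Proof of Theorem 1.2.
6. From a Levi subgroup to $G$.
7. The sets $\mathcal T_{u,u'}$.

## 1. The semigroups $B\cap G_{>0}$

**1.1.** Fix a pinning $(T,B^\pm,x_i,y_i;\,i\in I)$ of a connected reductive group $G$ over $\mathbb C$. Lusztig [L94] attaches to it an open semigroup $G_{>0}\subset G(\mathbb R)$ and an open subset $\mathcal B_{>0}$ of the real flag manifold, with closures $G_{\ge0}$ and $\mathcal B_{\ge0}$. The incidence relation $g\in B$ between these spaces can be studied from either side. Fixing a unipotent $g$ gives the totally nonnegative Springer fibre, which is a union of cells of $\mathcal B_{\ge0}$ [L21, 1.16] and is contractible [BH]. Here we fix $B$.

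Each $g\in G_{>0}$ lies in exactly one $B_g\in\mathcal B_{>0}$ [L94, 8.9], so the semigroups $B\cap G_{>0}$, for $B\in\mathcal B_{>0}$, are the fibres of $g\mapsto B_g$. In $SL_n$ such a fibre consists of the totally positive matrices whose eigenvectors, ordered by decreasing eigenvalue, span a given flag. In [L21, 5.5] Lusztig showed that the fibres are nonempty and made the following conjecture.

(a) *For $B\in\mathcal B_{>0}$, the space $B\cap G_{>0}$ is homeomorphic to $\mathbb R_{>0}^{\dim B}$.*

He proved it for $SL_2$ there and for $SL_3$ in [L22]. The latter paper derives (a) from a sharper conjecture [L22, 0.3], which also implies that $P\cap G_{>0}$ is a cell for every parabolic subgroup $P$ containing some $B\in\mathcal B_{>0}$. Barkley and Karp [BK] proved his related conjecture that every totally positive maximal torus [L24] meets $G_{>0}$. They also disproved the conjecture in [L21, 5.6], using a Borel subgroup in the boundary of $\mathcal B_{>0}$. As far as we know, (a) has remained open beyond $SL_3$.

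We show that (a) is false, and that in large rank every compact polyhedron occurs as a retract of a fibre. The same holds with $B$ replaced by a maximal torus or a maximal parabolic subgroup. Thus these strictly positive spaces have a universality property reminiscent of Mnëv's theorem [Mn].

**Theorem 1.2.** *Let $K$ be a nonempty compact polyhedron. There is an integer $k_0$ such that, for $k\ge k_0$, $n\ge k^2+2$ and $G=SL_n$, the following holds for all $g$ in a nonempty open subset of $G_{>0}$. Let $T_g$ be the centralizer of $g$. Let $P$ be the stabilizer of the sum of the eigenspaces of $g$ for its $n-k$ largest eigenvalues. Then $T_g\cap G_{>0}$ contains a subspace which is homeomorphic to $K$ and is a retract of $P\cap G_{>0}$.*

This copy of $K$ is then a retract of $H\cap G_{>0}$ for every group $H$ between $T_g$ and $P$, in particular for $H=B_g$.

**Theorem 1.3.** *Let $G$ be almost simple.*

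(a) *Let $K$ be a nonempty compact polyhedron. If the rank of $G$ exceeds a bound depending only on $K$, then $K$ is homeomorphic to a retract of $B\cap G_{>0}$ for some $B\in\mathcal B_{>0}$.*

(b) *If $G=SL_{14}$, or if $G$ has rank at least $14$, then $B\cap G_{>0}$ is disconnected for some $B\in\mathcal B_{>0}$.*

Hence the fibres can have arbitrarily many components. Every finitely presented group is a retract of the fundamental group of a component of some fibre. For any $i\ge1$, every finitely generated abelian group is a direct summand of $H_i$ of some fibre.

**1.4.** In §3 we also prove 1.1(a) for $SL_4$. In §7 we show that the sharper conjecture [L22, 0.3] is true exactly when all simple factors of $G$ are $SL_2$ or $SL_3$. We do not decide 1.1(a) for $SL_n$ with $5\le n\le13$ or for the exceptional groups. Our theorems produce retracts; they do not compute the full homotopy type of a fibre.

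The proof of 1.2 rests on the observation that a totally nonnegative band matrix can, to first order, widen its band by only one diagonal on each side. A gap in the bandwidths occurring in a linear space of matrices therefore cuts off a piece of its totally nonnegative part (§2). We arrange that this piece approximates an affine section of the set of polynomials with real roots, and such sections can be given the shape of $K$ (§4).

To do this we obtain commuting band matrices from a module over the ring of a singular rational curve. That construction comes from the theory of commuting difference and differential operators [Kr], [Mu], [W]; the case we need is proved directly.

## 2. Band matrices

**2.1.** Matrices are real and of size $n\times n$, with $n\ge4$. A matrix is *TP* if all its minors are positive, and *TN* if all are nonnegative. TN matrices may be singular. For $G=SL_n$, the set $G_{>0}$ consists of the TP matrices of determinant $1$.

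A minor is *column-initial* if it uses consecutive rows and the first columns. *Row-initial* minors are defined by transposition. We use three classical facts.

(a) *A matrix whose column-initial and row-initial minors are positive is TP* [GP].

(b) *A TP matrix $g$ has distinct positive eigenvalues* [GK]. *The group $B_g$ is the stabilizer of the flag spanned by its eigenvectors, taken in decreasing order of eigenvalue* (see [L21, 5.3]).

(c) *Every invertible TN matrix is a limit of TP matrices* (Whitney; see [FZ]).

Let $\mathcal M_{b,b'}$ be the space of matrices $X$ with $X_{ij}=0$ unless $-b'\le i-j\le b$. The entries $X_{j+b,j}$ form the *$b$-th diagonal*. Let $S$ be the matrix with $S_{j+1,j}=1$ for all $j$ and all other entries $0$.

Fix $b$ with $1\le b<n$. Call the minor with rows $i_1<\dots<i_m$ and columns $j_1<\dots<j_m$ *admissible* if $0\le i_l-j_l\le b$ for all $l$. The other minors vanish on $\mathcal M_{b,0}$. Let $\mathcal C_b$ be the set of matrices in $\mathcal M_{b,0}$ whose admissible minors are all positive. It is open in $\mathcal M_{b,0}$ and consists of TN matrices. We have:

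(d) *A product of $b$ matrices in $\mathcal M_{1,0}$, each positive on both of its diagonals, lies in $\mathcal C_b$.*

For $b=1$ an admissible minor is the product of the diagonal entries of the corresponding submatrix. In general use the Cauchy–Binet formula. All terms are nonnegative, and the term with intermediate index sets $\{\min(j_l+t,i_l)\}_l$, $0<t<b$, is positive.

**2.2.** Let $L$ be a vector space of matrices and put $F=L\cap\mathcal M_{b+1,1}$. In 2.2 and 2.3 we assume

(a) $F\subset\mathcal M_{b,0}$.

Call $X\in F$ *good* if its $b$-th diagonal and the entries $X_{22},\dots,X_{n-1,n-1}$ are positive. We show:

(b) *A TN matrix in $L$ which is close enough to a given good matrix lies in $F$.*

Let $\delta(X)$ be the largest absolute value of an entry of $X$ outside the band defining $\mathcal M_{b,0}$. Define $\delta'(X)$ in the same way using $\mathcal M_{b+1,1}$. By (a), both are norms on $L/F$, so $\delta\le C\delta'$ on $L$ for some constant $C$. If $X$ is TN, its $2\times2$ minors give
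$$X_{ij}X_{j+b+1,j+1}\le X_{j+b+1,j}X_{i,j+1}\le\delta(X)^2\qquad(i-j\ge b+2),$$
$$X_{ij}X_{i+1,i+1}\le X_{i,i+1}X_{i+1,j}\le\delta(X)^2\qquad(j-i\ge2).$$
Near a good matrix, the second factors on the left are bounded below by a positive constant. Thus $\delta(X)\le C'\delta(X)^2$. As $\delta(X)$ is small, it is $0$. This proves (b).

**2.3.** Let $F_1=\{X\in F;\ X_{b+1,1}=1\}$. Let $N$ be a nonempty compact set of good matrices in $F_1$ whose boundary in $F_1$ contains no TN matrix. We show:

(a) *There are a closed subset $Q$ of $L-\{0\}$, stable under positive scalars, and a continuous map $\rho:Q\to N$, constant on rays, with the following properties.*

- *$N\subset Q$, and $\rho$ is the identity on $N$.*
- *The TN matrices in $N$ are interior points of $Q$, and $Q$ contains no matrix of rank one.*
- *For all $h\in GL_n(\mathbb R)$ near $1$, the TP matrices in $hQh^{-1}$ form an open and closed subset of the set of TP matrices in $hLh^{-1}$.*

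Choose a complement $F'$ to $F$ in $L$ on which the entry $(b+1,1)$ vanishes. Let $D$ be a small closed ball around $0$ in $F'$. Put $Q_1=N+D$ and $Q=\mathbb R_{>0}Q_1$, and let $\rho$ be induced by the projection $N+D\to N$. Good matrices have rank at least $n-2\ge2$, so $Q$ has no element of rank one when $D$ is small.

By 2.2(b) and compactness, for small $D$ every TN matrix in $Q_1$ lies in $N$. It is then interior to $Q_1$ in the affine space $F_1+F'$. So the compact boundary $\partial Q_1$ misses the closed set of TN matrices, and so does $h(\partial Q_1)h^{-1}$ for $h$ near $1$. The boundary of $Q$ in $L-\{0\}$ is $\mathbb R_{>0}\partial Q_1$. This proves (a).

**2.4.** We next move a whole family of band matrices towards the TP region by a single conjugation. Let $t_\epsilon=\operatorname{diag}(\epsilon,\epsilon^2,\dots,\epsilon^n)$ for $\epsilon>0$. Conjugation by $t_\epsilon$ multiplies the entry $(i,j)$ by $\epsilon^{i-j}$ and preserves the signs of all minors. We show:

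(a) *Let $\mathcal Y\subset\mathcal C_b$ be a compact set of matrices whose $b$-th diagonal consists of $1$'s. There are lower unitriangular matrices $h$, arbitrarily near $1$, such that the column-initial minors of $hXh^{-1}$ are positive for all $X\in\mathcal Y$.*

Let $h_1$ be the matrix of the automorphism $z\mapsto z\exp z$ of $\mathbb R[z]/(z^n)$ in the basis $1,z,\dots,z^{n-1}$. It is lower unitriangular, and $h_1Sh_1^{-1}=S\exp S$. Put $h_\epsilon=t_\epsilon h_1t_\epsilon^{-1}$. As $\epsilon\to0$ we have $h_\epsilon\to1$ and, uniformly on $\mathcal Y$,
$$\epsilon^b\,t_\epsilon^{-1}(h_\epsilon Xh_\epsilon^{-1})t_\epsilon\ \longrightarrow\ h_1S^bh_1^{-1}=S^b\exp(bS).$$

Consider the minor with rows $i+1,\dots,i+m$ and columns $1,\dots,m$. If $i\le b$, it is positive on $X$, hence on $h_\epsilon Xh_\epsilon^{-1}$ for small $\epsilon$. If $i>b$, its value on $S^b\exp(bS)$ is a column-initial minor of $\exp(bS)$. This is positive, because $\exp(bS)$ is a totally positive unipotent element [L94, 5.9]. This proves (a).

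**2.5.** Let $\lambda_1>\dots>\lambda_n$ be real numbers. Put $D=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $E=D+S$. Let $Z$ be a lower triangular matrix with the same main diagonal as $D$. Let $\mathcal K$ be a compact set of monic polynomials of degree $b$. We show:

(a) *Suppose that for all $p\in\mathcal K$ both $p(E)$ and $p(Z)$ lie in $\mathcal C_b$ and have only $1$'s on the $b$-th diagonal. Then there are matrices $h$, arbitrarily near $1$, such that $hp(Z)h^{-1}$ is TP for all $p\in\mathcal K$.*

Apply 2.4(a) to the matrices $p(Z)$ and call the resulting element $h'$. Write $h'Zh'^{-1}=uDu^{-1}$ with $u$ lower unitriangular. The matrices $up(D)u^{-1}$ have positive column-initial minors.

The matrix $E$ is also conjugate to $D$ by a lower unitriangular matrix. Applying 2.4(a) to the $p(E)$ and transposing, we find an upper unitriangular $v$ such that the matrices $vp(D)v^{-1}$ have positive row-initial minors. Put
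$$v_\epsilon=t_\epsilon^{-1}vt_\epsilon,\qquad X_\epsilon(p)=uv_\epsilon\,p(D)\,v_\epsilon^{-1}u^{-1}.$$
As $\epsilon\to0$, both $v_\epsilon$ and $t_\epsilon ut_\epsilon^{-1}$ tend to $1$. Hence, uniformly on $\mathcal K$,
$$X_\epsilon(p)\to up(D)u^{-1},\qquad t_\epsilon X_\epsilon(p)t_\epsilon^{-1}\to vp(D)v^{-1}.$$
For small $\epsilon$, the first limit shows that the column-initial minors of $X_\epsilon(p)$ are positive. The second shows the same for the row-initial minors. By 2.1(a) we may take $h=uv_\epsilon u^{-1}h'$. This proves (a).

## 3. Examples

**3.1.** We begin with the simplest use of §2. It shows that for $G=SL_n$, $n\ge14$, some $B\cap G_{>0}$ is disconnected.

Let $y,s$ be coordinates on $\mathbb R^2$. Let $M^j$ be the span of the first $j$ monomials in the sequence $1,y,s,sy,s^2,s^2y,\dots$. To $(f,f',f'')\in M^4\times M^5\times M^6$ attach the vector field $v=(f'-yf,\,f''-sf)$. If $v=0$, then $f$ is in the span of $1,s$, and each such $f$ occurs. So these fields form a space $\mathcal W$ of dimension $15-2=13$. We show:

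(a) *For a Zariski generic sequence of points $\mathbf p_1,\dots,\mathbf p_{14}$, the only $v\in\mathcal W$ such that $v(\mathbf p_i)$ is a multiple of $\mathbf p_{i+1}-\mathbf p_i$ for $i=1,\dots,13$ is $v=0$.*

These are $13$ linear conditions, so it suffices to find one sequence for which they are independent. Let $\mathcal W_i$ be the subspace cut out by the first $i-1$ conditions. We choose the points in turn so that $\dim\mathcal W_i=14-i$ and, if $\mathcal W_i\ne0$, some field in $\mathcal W_i$ is nonzero at $\mathbf p_i$. This is clearly possible for $i=1$. Suppose it has been done for some $i\le13$.

If the values of $\mathcal W_i$ at $\mathbf p_i$ fill the plane, take $v\in\mathcal W_i$ with $v(\mathbf p_i)\ne0$. Put $\mathbf p_{i+1}=\mathbf p_i+\epsilon v(\mathbf p_i)$ with $\epsilon\neq0$ small. Then $\mathcal W_{i+1}$ is a hyperplane containing $v$, and $v(\mathbf p_{i+1})\ne0$.

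If the values fill only a line, take $\mathbf p_{i+1}-\mathbf p_i$ off that line. Then $\mathcal W_{i+1}$ is the hyperplane of fields vanishing at $\mathbf p_i$. It does not depend on $\mathbf p_{i+1}$, so a generic $\mathbf p_{i+1}$ will do. This proves (a).

**3.2.** Let $n\ge14$ and $\lambda_1>\dots>\lambda_n>0$. Choose points $\mathbf p_i=(y_i,s_i)$ very near $(\lambda_i,\lambda_i^2)$ so that 3.1(a) holds.

On the parabola $s=y^2$, the space $M^j$ becomes the space of polynomials in $y$ of degree $<j$. Hence, for $j\le n$, restriction identifies $M^j$ with the functions on $\{\mathbf p_1,\dots,\mathbf p_j\}$. Let $\varepsilon_j\in M^j$ be the element with last coefficient $1$ which vanishes at $\mathbf p_1,\dots,\mathbf p_{j-1}$. We write operators on the functions on the $n$ points as matrices in the basis $(\varepsilon_j)$.

Let $g_0$ be multiplication by $s$. It lies in $\mathcal M_{2,0}$, its main diagonal is $(s_i)$, and its second diagonal consists of $1$'s. It is near $E^2$, with $E$ as in 2.5, so $g_0\in\mathcal C_2$ by 2.1(d).

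Let $L$ be the space of operators which, for each $j$, preserve the functions supported on $\{\mathbf p_1,\dots,\mathbf p_j\}$. We show:

(a) *$L\cap\mathcal M_{3,1}$ is spanned by $1$ and $g_0$.*

Let $X$ be in this intersection. The span of $\varepsilon_j,\dots,\varepsilon_n$ consists of the functions vanishing at the first $j-1$ points. So $X$ sends a function supported at $\mathbf p_j$ to one supported on $\{\mathbf p_{j-1},\mathbf p_j\}$. With $f=X1$, this means that for every function $\phi$
$$(X\phi)(\mathbf p_i)=f(\mathbf p_i)\phi(\mathbf p_i)+\beta_i\big(\phi(\mathbf p_{i+1})-\phi(\mathbf p_i)\big).$$
Here the $\beta_i$ are constants, and the last term is absent for $i=n$.

Now $(f,Xy,Xs)\in M^4\times M^5\times M^6$, and the associated field satisfies $v(\mathbf p_i)=\beta_i(\mathbf p_{i+1}-\mathbf p_i)$. By 3.1(a), $v=0$. Hence all $\beta_i$ vanish and $f$ is in the span of $1,s$. This proves (a).

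Apply 2.3 with $b=2$ and $N=\{g_0+\kappa;\ \kappa_-\le\kappa\le\kappa_+\}$, where $-s_{n-1}<\kappa_-<-s_n$ and $\kappa_+$ is large. The matrix $g_0+\kappa_-$ has a negative diagonal entry. In $g_0+\kappa_+$, the minor with rows $2,3$ and columns $1,2$ is negative. So the hypotheses hold.

By 2.1(c) there is a TP matrix $g$ as near to $g_0$ as we like. The eigenvalues of $g_0$ are distinct, so the matrices preserving the flag of $g$ form a space $hLh^{-1}$ with $h$ near $1$. Then $h^{-1}gh$ is near $g_0$, so it lies in $Q$. Suitable positive multiples of the powers $g^m$ converge to a matrix of rank one, so $g^m\notin hQh^{-1}$ for large $m$. After normalizing the determinant, 2.3(a) gives:

(b) *$g$ and $g^m$ lie in different components of $B_g\cap G_{>0}$.*

**3.3.** Let $G=SL_n$. A *Jacobi matrix* is a tridiagonal matrix $J$ with all $J_{i,i\pm1}>0$. For such $J$ and $\tau>0$, the matrix $\exp(\tau J)$ is TP [L94, 5.8]. The next statement uses this flow, as was done for flag manifolds in [GKL].

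(a) *If the flag of $B\in\mathcal B_{>0}$ is preserved by a Jacobi matrix $J$, then $B\cap G_{>0}$ is homeomorphic to $\mathbb R^{\dim B}$.*

We may assume that $J$ has trace $0$. Put $g_\tau=\exp(\tau J)$, so that $B=B_{g_\tau}$ for $\tau>0$. Let $B^0$ be the identity component of $B(\mathbb R)$; it contains $B\cap G_{>0}$.

For $a\in B^0$, let $\chi(a)$ be the ratio of the eigenvalues of $a$ on the first and second steps of the flag. By 2.1(b), $\chi>1$ on $B\cap G_{>0}$. Thus $(a,\tau)\mapsto ag_\tau$ is a homeomorphism $\ker\chi\times\mathbb R\to B^0$, and $\ker\chi$ is a Euclidean space.

By Perron's theorem, a positive multiple of $\Lambda^jg_\tau$ converges as $\tau\to\infty$ to a rank one matrix with positive entries. Its image is the top exterior power of the $j$-th space of the flag, on which $a$ acts by a positive scalar. So $ag_\tau\in G_{>0}$ for large $\tau$. For $a\in\ker\chi$ the number
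$$\tau_0(a)=\inf\{\tau;\ ag_\tau\in G_{>0}\}$$
is therefore finite and nonnegative.

Since $G_{\ge0}G_{>0}\subset G_{>0}$, we have $ag_\tau\in G_{>0}$ exactly when $\tau>\tau_0(a)$, and $ag_\tau\in G_{\ge0}$ exactly when $\tau\ge\tau_0(a)$. The first condition is open and the second is closed, so $\tau_0$ is continuous. This proves (a).

In particular some fibres are always cells. By 3.2(b), for $n\ge14$ the map $g\mapsto B_g$ is not a fibre bundle.

**3.4.** We show:

(a) *Conjecture 1.1(a) is true for $SL_4$.*

Let $B\in\mathcal B_{>0}$. After conjugating by a positive diagonal matrix, its flag is spanned by vectors $\mathbf 1=(1,1,1,1)$, $y$, $s$. Positivity says that $y_1<y_2<y_3<y_4$ and that the points $\mathbf p_i=(y_i,s_i)$ lie on a strictly convex graph.

Let $\ell$ be the affine function whose graph passes through $\mathbf p_1$ and $\mathbf p_4$. Let $\mathbf o$ be the intersection of the lines $\mathbf p_1\mathbf p_2$ and $\mathbf p_3\mathbf p_4$. For small $\delta>0$ consider the field
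$$v(\mathbf p)=(0,\ell(y)-s)+\delta(\mathbf o-\mathbf p),\qquad \mathbf p=(y,s).$$
It points from $\mathbf p_1$ towards $\mathbf p_2$, and from $\mathbf p_4$ towards $\mathbf p_3$. At $\mathbf p_2$ and $\mathbf p_3$ it is nearly vertical and points upwards. Hence
$$v(\mathbf p_i)=\sum_{j=i\pm1}J_{ij}(\mathbf p_j-\mathbf p_i)\quad\text{with all }J_{ij}>0.$$
Complete the $J_{ij}$ to a Jacobi matrix $J$ with row sums $0$. Then $J\mathbf 1=0$, the vector $Jy$ is in the span of $\mathbf 1,y$, and $Js$ is in the span of $\mathbf 1,y,s$. So (a) follows from 3.3(a).

## 4. Polynomials with real roots

**4.1.** Fix a nonempty compact polyhedron $K$. We show:

(a) *There are an integer $s\ge1$, an affine space $\mathcal A$ of monic real polynomials of degree $2s$, and compact sets $K'\subset N'\subset\mathcal A$ with the following properties.*

- *$K'$ is homeomorphic to $K$ and is a retract of $N'$.*
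- *All roots of every $f\in K'$ are real and negative.*
- *Every $f$ in the boundary of $N'$ in $\mathcal A$ has a non-real root.*
- *$f(0)>0$ for all $f\in N'$.*

After a barycentric subdivision we may assume that, for some graph on $\{1,\dots,m\}$,
$$K=\Big\{x\in\mathbb R_{\ge0}^m;\ \sum_i x_i=1,\ \ x_ix_j=0\text{ whenever }i\ne j\text{ are not adjacent}\Big\}.$$
Let $\mathbb A$ be the hyperplane $\sum_i x_i=1$. Let $N_0$ be a compact neighbourhood of $K$ in $\mathbb A$ which retracts onto $K$.

For each $y\in\mathbb A-K$ we find affine functions $\beta,\gamma$ on $\mathbb A$ such that $\beta^2-4\gamma$ is positive on $K$ and negative at $y$. If some $y_i<0$, take $\beta=0$ and $\gamma=y_i/2-x_i$. Otherwise $y_i,y_j>0$ for two non-adjacent vertices $i\ne j$. Put $\xi=x_i/y_i$ and $\xi'=x_j/y_j$, and take
$$\beta=\xi-\xi',\qquad\gamma=(\xi+\xi'-1)/2.$$
Then $\beta^2-4\gamma$ equals $-2$ at $y$. Where $\xi'=0$ it equals $(\xi-1)^2+1$, and symmetrically where $\xi=0$.

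By compactness there are finitely many pairs $(\beta_j,\gamma_j)$, $1\le j\le s$, whose discriminants are all positive on $K$, while at each point of $\partial N_0$ at least one is negative. We include among them the pairs $(x_i,-1)$ for $1\le i\le m$. For $\eta>0$ put
$$f_x(z)=\prod_{j=1}^s(z+j)^2\cdot\Big(1+\sum_{j=1}^s\Big[\frac{\eta\,\beta_j(x)}{z+j}+\frac{\eta^2\gamma_j(x)}{(z+j)^2}\Big]\Big).$$
This is a monic polynomial of degree $2s$, and $x\mapsto f_x$ is affine and injective. As $\eta\to0$ we have, coefficientwise in $\zeta$ and uniformly for $x\in N_0$,
$$\eta^{-2}f_x(-j+\eta\zeta)\ \longrightarrow\ \prod_{l\ne j}(l-j)^2\cdot\big(\zeta^2+\beta_j(x)\zeta+\gamma_j(x)\big).$$
Take $\eta$ small. By Hurwitz's theorem and compactness, $f_x$ has two real roots near each $-j$ when $x\in K$, and has a non-real root when $x\in\partial N_0$. Also $f_x(0)>0$ on $N_0$. The images of $\mathbb A,K,N_0$ under $x\mapsto f_x$ satisfy (a).

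**4.2.** Put $w=z+1$, $d=2s+2$ and $b=d+2s=2d-2$. Let $\mathcal F$ be the vector space spanned by $1$ and $w^d\mathcal A$. Its elements have degree at most $b$. Its monic elements of degree $b$ form the affine space $\mathcal F_1=\mathbb R+w^d\mathcal A$.

Choose $\kappa_0>0$ smaller than $f(0)$ for all $f\in N'$, and put
$$\mathcal K=w^dK',\qquad\mathcal N=\{\kappa+w^df;\ |\kappa|\le\kappa_0,\ f\in N'\}.$$
Then $\mathcal K$ is homeomorphic to $K$ and is a retract of $\mathcal N$. The polynomials in $\mathcal K$ have only negative real roots, and $p(0)>0$ for all $p\in\mathcal N$. We show:

(a) *There is $n_0$ such that, for $n\ge n_0$ and $p$ in the boundary $\partial\mathcal N$ of $\mathcal N$ in $\mathcal F_1$, the $n\times n$ matrix $p(S)$ is not TN.*

If a polynomial has only real roots, then every multiple root of its derivative is a root of the polynomial itself. Since $d\ge3$, it follows that $\kappa+w^df$ has a non-real root whenever $\kappa\ne0$. Together with 4.1(a), this shows that every $p\in\partial\mathcal N$ has a non-real root.

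By a theorem of Aissen, Schoenberg and Whitney [ASW], a real polynomial $p=\sum p_iz^i$ with $p_0>0$ has only real roots if the infinite matrix $(p_{i-j})$ is TN. So for each $p\in\partial\mathcal N$ some minor of $(p_{i-j})$ is negative. By compactness finitely many minors suffice. This proves (a).

**4.3.** Let $R=\mathbb R[z]/(w^{2d})$, and write $\bar f$ for the image of $f$ in $R$. The space $\mathcal F$ maps injectively to $R$. Its image $\bar{\mathcal F}$ is a subalgebra, because $w^dR$ has square zero. Let $c$ be its codimension, so that $0<c<2d$. For $\tau\in\mathbb R$ put
$$M_\tau=\{f\in\mathbb R[z];\ \bar f\in\exp(\tau w)\bar{\mathcal F}\}.$$
Then $\mathcal FM_\tau\subset M_\tau$ and $w^{2d}\mathbb R[z]\subset M_\tau$. We have:

(a) *As $\tau\to\infty$, the subspace $\exp(\tau w)\bar{\mathcal F}$ converges to $w^cR$.*

Indeed its Plücker coordinates are polynomials in $\tau$, so a limit exists in the Grassmannian. The limit is stable under $\exp(\sigma w)$ for all $\sigma$, hence under $w$. It is thus an ideal of codimension $c$, and $w^cR$ is the only one.

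Let $M_\tau^j$ be the space of elements of $M_\tau$ of degree $<c+j$. For large $\tau$, (a) shows that $M_\tau$ is complementary in $\mathbb R[z]$ to the polynomials of degree $<c$. Therefore:

(b) *For large $\tau$ we have $\dim M_\tau^j=j$, and $M^j_\tau$ converges to the span of $w^c,w^cz,\dots,w^cz^{j-1}$.*

## 5. Proof of Theorem 1.2

**5.1.** We keep the notation of §4 and put $k_0=\max(6d,n_0)$. Let $k\ge k_0$ and $n\ge k^2+2$. For $\lambda=(\lambda_1,\dots,\lambda_n)$ write
$$\pi_0=1,\qquad\pi_j=(z-\lambda_1)\cdots(z-\lambda_j),\qquad\Lambda=\{\lambda_{n-k+1},\dots,\lambda_n\}.$$
Let $q=k^2-k+2$, so that $q\le n-k$. We show:

(a) *Let $\lambda$ be Zariski generic. If real numbers $c_{\nu\nu'}$, for $\nu,\nu'\in\Lambda$, satisfy*
$$\sum_{\nu,\nu'\in\Lambda}c_{\nu\nu'}\frac{\pi_j(\nu')}{\pi_{j-1}(\nu)}=0\qquad(1\le j\le q),$$
*then $c_{\nu\nu'}=0$ for $\nu\ne\nu'$.*

The terms with $\nu=\nu'$ add up to $\sum c_{\nu\nu}\nu-\lambda_j\sum c_{\nu\nu}$. So it suffices to prove that the $q\times q$ matrix with $j$-th row
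$$\Big(\big(\pi_j(\nu')/\pi_{j-1}(\nu)\big)_{\nu\ne\nu'},\ 1,\ \lambda_j\Big)$$
is invertible for some $\lambda$.

Take $\lambda_1=\dots=\lambda_{q-1}=0$ and $\lambda_q=1$. Choose the elements of $\Lambda$ positive and such that the ratios $\nu'/\nu$, for $\nu\ne\nu'$, are distinct. The last column has a single nonzero entry. The complementary minor has rows $\big((\nu'(\nu'/\nu)^{j-1})_{\nu\ne\nu'},1\big)$, so it is a nonzero multiple of a Vandermonde determinant with distinct nodes. This proves (a).

**5.2.** We now take $\tau$ large, and $\lambda_1>\dots>\lambda_n$ near $0$ and satisfying 5.1(a). Write $M=M_\tau$ and $M^j=M_\tau^j$.

For $j\le n$ the map $M^j\to\mathbb R[z]/(\pi_j)$ is bijective, since by 4.3(b) this holds in the limit $(\tau,\lambda)\to(\infty,0)$. Hence for $1\le j\le n$ there is a unique monic $\varepsilon_j\in M$ of degree $c+j-1$ which is divisible by $\pi_{j-1}$. It converges to $w^cz^{j-1}$.

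The elements $\varepsilon_1,\dots,\varepsilon_j$ form a basis of $M^j$. The elements of $M^j$ divisible by $\pi_{i-1}$ are the combinations of $\varepsilon_i,\dots,\varepsilon_j$.

We identify $M^n$ with $\mathbb R[z]/(\pi_n)$, that is, with the functions on $\{\lambda_1,\dots,\lambda_n\}$. Operators on this space are written as matrices in the basis $(\varepsilon_j)$. Let $Z$ be multiplication by $z$ on $\mathbb R[z]/(\pi_n)$. It is lower triangular with main diagonal $\lambda$, and $Z\to S$ as $(\tau,\lambda)\to(\infty,0)$.

If $p\in\mathcal F$ and $j+b\le n$, then $p\varepsilon_j$ lies in $M^{j+b}$ and is divisible by $\pi_{j-1}$. Hence:

(a) *For $p\in\mathcal F$ we have $p(Z)\in\mathcal M_{b,0}$. Every entry on its $b$-th diagonal is the coefficient of $z^b$ in $p$.*

For $p\in\mathcal K$ we have $p(S)\in\mathcal C_b$ by 2.1(d), and $p'(0)>0$. By compactness and 4.2(a), we may fix $\tau$ and $\lambda$ so that the following hold, with $E$ as in 2.5.

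(b) *For $p\in\mathcal K$, both $p(Z)$ and $p(E)$ lie in $\mathcal C_b$, and $p(\lambda_1)>\dots>p(\lambda_n)$.*

(c) *For $p\in\mathcal N$, all $p(\lambda_j)$ are positive. For $p\in\partial\mathcal N$, the matrix $p(Z)$ is not TN.*

**5.3.** Let $V\subset M^n$ be the subspace of elements vanishing on $\Lambda$. It is the sum of the eigenspaces of $Z$ for $\lambda_1,\dots,\lambda_{n-k}$. Let $L$ be the space of all operators preserving $V$. The main point of the proof is the following statement.

(a) $L\cap\mathcal M_{b+1,1}=\{p(Z);\ p\in\mathcal F\}$.

The right side is contained in the left by 5.2(a). Let $X\in L\cap\mathcal M_{b+1,1}$, viewed as an operator on the space of polynomials $M^n$. The band condition gives:

(b) *$\deg Xf\le\deg f+b+1$; and if $\pi_j$ divides $f$, where $1\le j\le n$, then $\pi_{j-1}$ divides $Xf$.*

Since $X$ preserves $V$, there is a matrix $(C_{\nu\nu'})$ such that
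$$(Xf)(\nu)=\sum_{\nu'\in\Lambda}C_{\nu\nu'}f(\nu')\qquad(\nu\in\Lambda,\ f\in M^n).$$

We first prove that $C$ is diagonal. For $1\le j\le q$, the polynomial $w^{2d}\pi_j$ lies in $M^n$. By (b),
$$X(w^{2d}\pi_j)=\pi_{j-1}\phi_j,\qquad\deg\phi_j\le2d+b+2=4d\le k-2.$$
Put $\omega_\nu=\prod_{\nu'\in\Lambda-\{\nu\}}(\nu-\nu')^{-1}$. The divided difference $\sum_\nu\omega_\nu\phi(\nu)$ vanishes whenever $\deg\phi\le k-2$. Applied to $\phi_j$, this gives the equations in 5.1(a) with
$$c_{\nu\nu'}=\omega_\nu C_{\nu\nu'}(\nu'+1)^{2d}.$$
So $C$ is diagonal.

Next we identify its entries. Let $f_1=w^{2d}$, and let $f_2$ be the polynomial of degree $<2d$ with $\bar f_2=\exp(\tau w)$. These are coprime elements of $M^n$. Since $C$ is diagonal, the polynomial $f_2\,Xf_1-f_1\,Xf_2$ vanishes on $\Lambda$. Its degree is at most $4d+b<k$, so it is zero.

Thus $Xf_1=pf_1$ and $Xf_2=pf_2$ for a polynomial $p$ of degree at most $b+1<2d$. From $pf_2\in M$ we get $\bar p\in\bar{\mathcal F}$, hence $p\in\mathcal F$. From $Xf_1=pf_1$ we get $C_{\nu\nu}=p(\nu)$.

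Finally let $X'=X-p(Z)$. It satisfies (b), and its image lies in $V$. The polynomial $X'\varepsilon_j$ has degree at most $c+j+b$. It vanishes on $\Lambda$ and at $\lambda_i$ for $i\le j-2$. If $j-2+k\ge n$, it vanishes at every $\lambda_i$, so it is $0$. Otherwise it has at least $j-2+k$ roots. This exceeds $c+j+b$, because $k\ge6d>c+b+2$, so again it is $0$. Hence $X'=0$, and (a) is proved.

**5.4.** By 5.3(a) and 5.2(a), the space $L$ satisfies 2.2(a). The map $p\mapsto p(Z)$ identifies $\mathcal F_1$ with the affine space $F_1$ of 2.3. By 5.2(c), the image $N$ of $\mathcal N$ satisfies the hypotheses of 2.3. Let $Q,\rho$ be as in 2.3(a).

By 5.2(b) and 2.5(a), there is $h$, so near to $1$ that 2.3(a) applies, for which $hp(Z)h^{-1}$ is TP for every $p\in\mathcal K$. Define
$$\iota:\mathcal K\to G_{>0},\qquad\iota(p)=(\det p(Z))^{-1/n}\,hp(Z)h^{-1}.$$
Take $g=\iota(p_0)$ for some $p_0\in\mathcal K$. The matrices $\iota(p)$ commute, so $\iota(\mathcal K)\subset T_g$. By 5.2(b), the sum of the eigenspaces of $g$ for its $n-k$ largest eigenvalues is $hV$. So
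$$P\cap G_{>0}=hLh^{-1}\cap G_{>0}.$$

The subset $\Omega=hQh^{-1}\cap G_{>0}$ is open and closed in $P\cap G_{>0}$, and it contains $\iota(\mathcal K)$. Define $r:P\cap G_{>0}\to\mathcal K$ as follows. On $\Omega$, it is the map $x\mapsto\rho(h^{-1}xh)\in N\cong\mathcal N$ followed by the retraction $\mathcal N\to\mathcal K$. Outside $\Omega$ it is constant. Then $r$ is continuous and $r\iota$ is the identity. So $\iota(\mathcal K)$ is a retract of $P\cap G_{>0}$ homeomorphic to $K$.

The conditions imposed on $h$ are open. For $g'\in G_{>0}$ near $g$, the ordered eigenlines of $g'$ are those of $h'Zh'^{-1}$ for some $h'$ near $h$. So the same argument applies to $g'$. Theorem 1.2 is proved.

## 6. From a Levi subgroup to $G$

**6.1.** Now $G$ is arbitrary. Let $U^\pm$ be the unipotent radical of $B^\pm$, and let $\alpha_i$ be the simple roots. Put $B^\pm_{>0}=T_{>0}U^\pm_{>0}$, and write $x\cdot B$ for $xBx^{-1}$. We use the following facts from [L94, §§2, 4, 8].

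- $U^\pm_{>0}$ is open in $U^\pm(\mathbb R)$, and is stable under multiplication by its closure $U^\pm_{\ge0}$.
- $G_{>0}=U^-_{>0}B^+_{>0}=B^+_{>0}U^-_{>0}=U^+_{>0}B^-_{>0}$, and $G_{>0}$ is stable under multiplication by $G_{\ge0}$ on either side.
- $\mathcal B_{>0}=U^-_{>0}\cdot B^+=U^+_{>0}\cdot B^-$.

Let $B=u\cdot B^+=v\cdot B^-$ with $u\in U^-_{>0}$ and $v\in U^+_{>0}$. Write $g\in B$ as $g=uau^{-1}=v\tilde av^{-1}$ with $a\in B^+$ and $\tilde a\in B^-$. The next statement is a symmetric form of [L22, 2.2]; compare also the positive configurations of flags in [FG].

(a) *We have $g\in G_{>0}$ if and only if $a\in B^+_{>0}$ and $\tilde a\in B^-_{>0}$.*

If $g\in G_{>0}$, then $ua=gu$ and $v\tilde a=gv$ lie in $G_{>0}$. The conclusion follows from the uniqueness of Gauss decompositions.

Conversely, write $v\tilde a=u_1a_2$ with $u_1\in U^-_{>0}$ and $a_2\in B^+_{>0}$. Then $g=u_1a_1$ with $a_1=a_2v^{-1}\in B^+$. We have
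$$u_1^{-1}u\cdot B^+=u_1^{-1}v\cdot B^-=a_2\cdot B^-\in\mathcal B_{>0},$$
so $u_1^{-1}u\in U^-_{>0}$. Hence $a_1u=(u_1^{-1}u)a\in G_{>0}$. Thus $a_1\in B^+_{>0}$ and $g\in G_{>0}$. This proves (a).

**6.2.** Conjugation by an element of $T$ on which every $\alpha_i$ equals $-1$ carries $U^\pm_{>0}$ to $(U^\pm_{>0})^{-1}$. Hence the equation $u^{-1}\cdot B^+=c^{-1}\cdot B^-$ defines a bijection $u\mapsto c$ from $U^-_{>0}$ to $U^+_{>0}$. Put
$$\mathcal X(c)=\{(a,a')\in B^+_{>0}\times B^+_{>0};\ a'ca=c\}.$$
We show:

(a) *The map $(a,a')\mapsto uau^{-1}$ is a homeomorphism $\mathcal X(c)\to B\cap G_{>0}$.*

The element $m=cu^{-1}v$ interchanges $B^+$ and $B^-$. So it represents the longest element $w_I$ of the Weyl group, and
$$my_i(x)m^{-1}=x_{i^*}(\kappa_ix)$$
for a permutation $i\mapsto i^*$ of $I$ and nonzero real numbers $\kappa_i$. In the notation of 6.1 we have $m\tilde am^{-1}=cac^{-1}$.

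To find the signs of the $\kappa_i$, take $a=t\in T_{>0}$ with all $\alpha_i(t)$ large. Then $g=u(tu^{-1}t^{-1})t\in B^-_{>0}$. So $v\tilde a=gv\in G_{>0}$, and $\tilde a\in B^-_{>0}$. On the other hand $cac^{-1}=c(tc^{-1}t^{-1})t$. The $i$-th simple root coordinate of $c(tc^{-1}t^{-1})$ is that of $c$ multiplied by $1-\alpha_i(t)<0$. Hence all $\kappa_i$ are negative.

It follows that $mB^-_{>0}m^{-1}=(B^+_{>0})^{-1}$. For any $g\in B$, therefore, $\tilde a\in B^-_{>0}$ if and only if $ca^{-1}c^{-1}\in B^+_{>0}$. Now (a) follows from 6.1(a).

**6.3.** Let $J\subset I$, and let $L_J$ be the standard Levi subgroup with its induced pinning. A subscript $J$ denotes objects attached to $L_J$. The natural homomorphism $\pi:B^+\to B^+_J$ maps $B^+_{>0}$ into $B^+_{J,>0}$. So it induces a map $\mathcal X(c)\to\mathcal X_J(\pi(c))$. We show:

(a) *Let $c_J\in U^+_{J,>0}$, and let $\mathcal Y\subset\mathcal X_J(c_J)$ be compact. There are $c\in U^+_{>0}$ with $\pi(c)=c_J$, an element $z\in T_{>0}$ central in $L_J$, and a continuous map $\sigma:\mathcal Y\to\mathcal X(c)$ such that $\pi\sigma(a,a')=(za,a'z^{-1})$.*

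Choose a reduced word for $w_I$ that begins with a reduced word for the longest element $w_J$. Let $v$ be the product of the $x_i(\epsilon)$ over the remaining letters. Put $r=\pi(v)^{-1}v$, so that $\pi(r)=1$.

If $y$ ranges over a compact subset of $B^+_{J,>0}$ and $\epsilon>0$ is small, then $yr=(y\pi(v)^{-1})v\in B^+_{>0}$. Fix $\epsilon$ so that this holds for $y=c_J$ and for both components of every point of $\mathcal Y$. Put $c=c_Jr$.

Let $\zeta$ be a cocharacter of $T$ whose pairing with $\alpha_i$ is $0$ for $i\in J$ and positive otherwise. For $x>0$ put $r_x=\zeta(x)r\zeta(x)^{-1}$. Then $r_x\to1$ as $x\to0$, and $a'r_x\in B^+_{>0}$ for $(a,a')\in\mathcal Y$. With $z=\zeta(x)^{-1}$ and $x'>0$, define
$$\hat a'=a'r_{x'}z^{-1}\in B^+_{>0},\qquad\hat a=c^{-1}\hat a'^{-1}c.$$
As $x'\to0$, the element $\hat a$ converges uniformly on $\mathcal Y$ to
$$r^{-1}zar=z\,r_x^{-1}(ar).$$
This limit lies in $B^+_{>0}$ when $x$ is small. Fix such an $x$, and then a sufficiently small $x'$. The map $\sigma(a,a')=(\hat a,\hat a')$ proves (a).

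**6.4.** Suppose that $\mathcal Y$ in 6.3(a) is a retract of $\mathcal X_J(c_J)$. Compose $\pi$, the homeomorphism $(a,a')\mapsto(z^{-1}a,a'z)$ of $\mathcal X_J(c_J)$, and the retraction. This gives a continuous left inverse of $\sigma$. By 6.2(a) we obtain:

(a) *A compact retract of a fibre for $L_J$ is homeomorphic to a retract of a fibre for $G$.*

If $J$ has type $A_{n-1}$, a fibre for $L_J$ is the product of a fibre for $SL_n$ with a Euclidean space. An almost simple group of rank $n\ge9$ is classical, so it has such a subset $J$. Theorem 1.3(a) now follows from Theorem 1.2. Theorem 1.3(b) follows from 3.2(b), on taking for $\mathcal Y$ two points separated by an open and closed set.

## 7. The sets $\mathcal T_{u,u'}$

**7.1.** Let $G$ be semisimple and simply connected. For $u,u'\in U^-_{>0}$ put
$$\mathcal T_{u,u'}=\{t\in T_{>0};\ tut^{-1}u'^{-1}\in U^-_{>0}\}.$$
Conjecture 0.3 of [L22], stated there for simply laced $G$, gives an explicit homeomorphism $\mathcal T_{u,u'}\to\mathbb R_{>0}^I$, depending continuously on $u,u'$. It is proved in [L22, §1] for $SL_2$ and $SL_3$, and hence for their products. It fails in every other case, because of the following statement.

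(a) *If $G$ has a simple factor other than $SL_2$ and $SL_3$, then some $\mathcal T_{u,u'}$ is disconnected.*

We may assume that $G$ is almost simple. Let $\mathfrak t,\mathfrak n$ be the real Lie algebras of $T,U^-$. Let $\mathfrak n_1$ be the sum of the negative simple root spaces. For $u\in U^-(\mathbb R)$ consider the linear map
$$\phi_u:\mathfrak t\to\mathfrak n/\mathfrak n_1,\qquad H\mapsto H-\operatorname{Ad}(u)H.$$

The non-simple positive roots span $\mathfrak t^*$. This is clear in types $B_2$ and $G_2$ and for connected diagrams with three vertices, and it then spreads along the edges of the Dynkin diagram.

Take $u=\exp Y$, where $Y\in[\mathfrak n,\mathfrak n]$ has a nonzero component in each non-simple root space. Then $H-\operatorname{Ad}(u)H$ lies in $[\mathfrak n,\mathfrak n]$ and vanishes only if $[Y,H]=0$, that is, only if $H=0$. So $\phi_u$ is injective for this $u$. Injectivity is a Zariski open condition, so we can fix $u\in U^-_{>0}$ for which it holds.

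An element $y\in U^-_{\ge0}$ near $1$ is a product of boundedly many $y_i(a)$ with $a\ge0$. Hence $\log y=Y_1+O(|Y_1|^2)$, where $Y_1$ is the component of $\log y$ in $\mathfrak n_1$. For $t=\exp H$ near $1$ we have
$$\log(tut^{-1}u^{-1})=H-\operatorname{Ad}(u)H+O(|H|^2).$$
If $tut^{-1}u^{-1}\in U^-_{\ge0}$, it follows that $\phi_u(H)=O(|H|^2)$. This forces $H=0$ when $H$ is small.

So there is a small sphere $\Sigma$ around $1$ in $T_{>0}$ on which $tut^{-1}u^{-1}\notin U^-_{\ge0}$. By compactness, $\Sigma$ misses $\mathcal T_{u,u'}$ for all $u'$ near $u$. Take $u'=y^{-1}u$ with $y\in U^-_{>0}$ near $1$. Then $1\in\mathcal T_{u,u'}$.

The set $\mathcal T_{u,u'}$ also contains every $t$ for which all $\alpha_i(t)$ are sufficiently small, since then $u(t^{-1}u'^{-1}t)\in U^-_{>0}$. Thus it has points on both sides of $\Sigma$. This proves (a).

For $SL_4$, therefore, the sharper conjecture is false, although its consequence 1.1(a) is true by 3.4(a).
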